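\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\length}{length}

\title{Flows on abelian varieties beyond o-minimality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ullmo and Yafaev studied the Zariski closure of the image, in an abelian variety, of an unbounded real analytic manifold definable in an o-minimal expansion of $\RR_{an}$. We show that their theorem holds in an expansion of the real field if and only if that expansion does not define $\ZZ$. This follows from a structure theorem for arbitrary definable sets. We also prove two versions with no definability hypothesis, for real curves and for complex analytic sets, each with the optimal growth threshold.
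\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $A=\CC^n/\Lambda$ is a complex abelian variety and $\pi\colon\CC^n\lto A$ is the quotient map. Subvarieties are Zariski closed and may be reducible. The translates of abelian subvarieties are called \emph{weakly special}. For a subvariety $V$, let $\Stab(V)=\{a\in A: a+V=V\}$, and let $\Sp(V)$ be the union of the positive dimensional weakly special subvarieties contained in $V$.

For an abelian subvariety $B$, let $q_B\colon \CC^n\lto\CC^n/\mathrm{Lie}(B)$ be the projection, the target having the quotient norm. For $X\subset\CC^n$, we write $\Zar(\pi(X))$ for the Zariski closure of $\pi(X)$, and $B_X$ for the neutral component of the stabiliser of this closure.

When $X$ is an irreducible algebraic variety, $\Zar(\pi(X))$ is weakly special by a theorem of Ax \cite{Ax}. Ullmo and Yafaev found that part of this statement survives for definable sets.

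\begin{teo}[\cite{UY}, Theorem 1.2]\label{UY}
Let $X\subset\CC^n$ be an unbounded connected real analytic submanifold, definable in an o-minimal expansion of $\RR_{an}$. Then $\pi(X)\subset\Sp(\Zar(\pi(X)))$.
\end{teo}

They deduce a version for other definable sets when the structure also has analytic cell decomposition. Peterzil and Starchenko \cite{PS1} gave a proof without point counting. It applies to more general commutative groups and shows that $q_{B_X}(X)$ is bounded. The topological closure of $\pi(X)$ is described in \cite{PS2} and \cite{DS}, again in the o-minimal setting.

Our purpose is to find out exactly what Theorem \ref{UY} requires. By a \emph{structure} we mean an expansion $\cS$ of the real field, and definitions may use parameters. We call $\cS$ \emph{tame} if it does not define $\ZZ$. All o-minimal and all d-minimal structures are tame. Examples of the latter are the structures $(\RR_{an},\alpha^{\ZZ})$ for $\alpha>1$ (see \cite{Miller}). A tame structure need not contain $\RR_{an}$, and it may define infinite discrete sets, spirals or Cantor sets.

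\begin{teo}\label{t1}
Let $\cS$ be a structure and assume that $\dim A\geq 2$. The following are equivalent.
\begin{enumerate}
\item $\cS$ does not define $\ZZ$.
\item For every connected definable real analytic submanifold $X\subset\CC^n$, the set $q_{B_X}(X)$ is bounded.
\item For every unbounded connected definable real analytic submanifold $X\subset\CC^n$, we have $\pi(X)\subset\Sp(\Zar(\pi(X)))$.
\end{enumerate}
\end{teo}

In particular, in a tame structure, $\pi(X)$ is Zariski dense as soon as $q_B(X)$ is unbounded for all $B\neq A$.

For general definable sets a new phenomenon appears. Let $C\subset A$ be a smooth curve of genus at least two, $D$ a small subanalytic disc in $\pi^{-1}(C)$, and $\lambda\in\Lambda\setminus\{0\}$. The set $\bigcup_{k\geq0}(2^k\lambda+D)$ is unbounded and definable in $(\RR_{an},2^{\ZZ})$. Its image lies in $C$, and $\Sp(C)$ is empty. We must therefore allow an unbounded exceptional set.

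Call a subset $Y$ of a Euclidean space \emph{sparse} if for every $\epsilon>0$ there is a constant $c$ such that the intersection of $Y$ with any ball of radius $R\geq1$ can be covered by at most $cR^\epsilon$ closed unit balls. Our main result assumes no smoothness, closedness or connectedness.

\begin{teo}\label{main}
Let $X\subset\CC^n$ be any set definable in a tame structure $\cS$, and let $V$ be a subvariety of $A$ containing $\pi(X)$. There are abelian subvarieties $B_1,\dots,B_r$, depending only on $V$, and subsets $X_i$ with $X=X_1\cup\dots\cup X_r$, such that for each $i$
$$
\pi(X_i)+B_i\subset V\qquad\text{and}\qquad q_{B_i}(X_i)\ \text{is sparse.}
$$
In particular, $\{x\in X:\pi(x)\notin\Sp(V)\}$ is sparse. If $\cS$ is o-minimal, then ``sparse'' may be replaced by ``bounded''.
\end{teo}

A set which defines $\ZZ$ may still satisfy the conclusion of Theorem \ref{UY}, provided that its complexity grows slowly. We determine the threshold in two situations. For real curves the relevant quantity is the oscillation of the derivatives.

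\begin{teo}\label{curves}
Let $I$ be an open interval, $f\colon I\lto\CC^n$ a real analytic map, and $B=B_{f(I)}$. There is a function $h\not\equiv0$ on $I$, which is a real polynomial in the real and imaginary parts of the coordinates of $f',\dots,f^{(n)}$, such that for every compact interval $J\subset I$,
$$
\length(q_B\circ f|_J)\leq 2n\,\bigl(1+|\{t\in J: h(t)=0\}|\bigr).
$$
\end{teo}

Suppose for instance that the length $L(T)$ of $f|_{[0,T]}$ tends to infinity, and that every non-zero function $h$ of this form has $o(L(T))$ zeros in $[0,T]$. Then $B\neq0$. Curves in an o-minimal structure or in a Hardy field have $O(1)$ zeros. The bound $o(L(T))$ cannot be weakened to $O(L(T))$, by Remark \ref{sharp1}.

For complex analytic sets the relevant quantity is the volume. An algebraic or o-minimal set of complex dimension $d$ has volume $O(R^{2d})$ in the ball $B(0,R)$. There is room for almost two more powers of $R$.

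\begin{teo}\label{complex}
Let $X\subset\CC^n$ be an irreducible closed complex analytic subset of dimension $d\geq1$ such that
$$
\vol_{2d}(X\cap B(0,R))=o(R^{2d+2}).
$$
Then $B_X\neq0$. More precisely, $\liminf |q_{B_X}(x)|/|x|=0$ as $x$ tends to infinity in $X$. In particular, $\pi(X)$ is Zariski dense if $A$ is simple.
\end{teo}

Again $o$ cannot be replaced by $O$, for any $d$. Nor can one conclude that $\Zar(\pi(X))$ is weakly special. See Remarks \ref{sharp2} and \ref{sharp3}.

Let us describe the proof of Theorem \ref{main}. As in \cite{UY} and \cite{PS1}, we consider the translations which move a piece of $\pi(X)$ into $V$. If $\cS$ contains $\RR_{an}$ and $X$ is a connected analytic manifold, the argument of \cite{PS1} adapts easily to tame structures. The work lies in removing these two assumptions. Even in the o-minimal case one cannot simply adjoin $\RR_{an}$, as this may destroy o-minimality \cite{LeGal}.

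We use instead the idea of Bloch \cite{Bloch} and Ochiai \cite{Ochiai} that, in a subvariety with finite stabiliser, the position of a Zariski dense curve is an algebraic function of its derivatives. It shows that $X$ itself defines as much of $\pi$ as we need. We then cut a suitable definable curve into pieces of bounded size, and apply a theorem of Hieronymi and Miller \cite{HM} to the set of cutting points. Theorems \ref{curves} and \ref{complex} rest on the same idea of Bloch.

Two other papers are related in spirit. Hieronymi \cite{H} shows that entire functions definable in a tame structure are polynomials. Noguchi \cite{Noguchi} approaches the theorem of Ax through value distribution theory.

As an illustration, consider $f(z)=(e^z,e^{iz})$. It is given in \cite{UY} as a case of the Bloch--Ochiai theorem which o-minimal flows do not reach. The real curves $f(\RR)$ and $f(i\RR)$ are definable in $(\RR_{an},e^{2\pi\ZZ})$. In any abelian surface, their images have the same Zariski closure as that of $f(\CC)$. By Theorem \ref{t1}, the Lie algebra of $B_{f(\CC)}$ contains $(1,0)$ and $(0,1)$, so this closure is the whole surface.

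We leave one question open. Does Theorem \ref{complex} remain true if the volume bound is only assumed along a sequence of radii tending to infinity?

\section{Tame structures.}

In this section $\cS$ is tame. We quote two results.

\begin{teo}[\cite{HM}, Theorem A]\label{HM}
Let $Y\subset\RR^m$ be the image of a locally closed definable set under a continuous definable map. The topological and Assouad dimensions of $Y$ are equal. In particular, if $Y$ has empty interior then it is nowhere dense, and if moreover $m=1$ then it is sparse.
\end{teo}

In \cite{HM} the source of the map is closed. This makes no difference, since a locally closed definable set is a projection of a closed one.

\begin{teo}[\cite{HW}, Theorem B]\label{smooth}
Let $I$ be an open interval, $\gamma\colon I\lto\RR^m$ a continuous definable map and $k\geq1$. Then $\gamma$ is $C^k$ on a dense open subset of $I$.
\end{teo}

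Tame structures are of ``type A'' in the terminology of \cite{HW}, where this one-variable case is attributed to Fornasiero.

Call a subset $Y$ of a Euclidean space \emph{thin} if, for every real linear form $\ell$, the set $\ell(Y)$ lies within bounded distance of a closed nowhere dense definable subset of $\RR$. We do not require $Y$ to be definable. Subsets and closures of thin sets are thin. Applying Theorem \ref{HM} to each coordinate shows that \emph{thin sets are sparse}. If $\cS$ is o-minimal, thin sets are bounded.

The next two lemmas take the place of cell decomposition.

\begin{lem}\label{param}
Let $X\subset\RR^m$ be non-empty, closed and definable. There are an open definable set $P\subset\RR^m$ and a continuous definable map $\sigma\colon P\lto X$ with dense image.
\end{lem}

\begin{proof}
Let $D$ be the set of points of $\RR^m$ with more than one nearest point in $X$. It is a projection of the locally closed definable set
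$$
\{(u,x,x'): x,x'\in X,\ x\neq x',\ |u-x|=|u-x'|=\dist(u,X)\}.
$$
If $x$ is a nearest point to $u\in D$, then $x$ is the only nearest point to each point of the segment $(u,x]$. Thus $D$ has empty interior, and it is nowhere dense by Theorem \ref{HM}.

Let $P=\RR^m\setminus\ol D$ and let $\sigma(u)$ be the point of $X$ nearest to $u$. This map is locally bounded and has closed graph, so it is continuous. Its image is dense because $P$ is dense and $|\sigma(u)-x|\leq2|u-x|$ for all $x\in X$.
\end{proof}

The following is a global form of the selection result \cite[Proposition 5.5]{FHW}.

\begin{lem}\label{selection}
Let $Q\subset\RR^m$ be open and definable, and let $g\colon Q\lto\RR$ be continuous and definable. There are an open definable set $\Omega\subset g(Q)$, with $\ol{g(Q)}\setminus\Omega$ nowhere dense, and a continuous definable map $s\colon\Omega\lto Q$ with $g(s(t))=t$.
\end{lem}

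\begin{proof}
Let $\Omega_0$ be the interior of $g(Q)$. The set $g(Q)\setminus\ol{\Omega_0}$ is the image of an open definable set and has empty interior, so it is nowhere dense. It is therefore enough to construct $s$ on a dense open definable subset of $\Omega_0$.

Put $\phi_0(u)=|u|+1/\dist(u,\RR^m\setminus Q)$, omitting the second term if $Q=\RR^m$. This is a proper function on $Q$. Let $\phi_1,\dots,\phi_m$ be the coordinates. For $t\in\Omega_0$, let $s(t)$ be the point of $g^{-1}(t)$ at which $(\phi_0,\dots,\phi_m)$ is lexicographically least. Put $\mu_j=\phi_j\circ s$.

Suppose that the $\mu_i$ with $i<j$ are continuous on a dense open definable set $\Omega_j\subset\Omega_0$. We claim that $\mu_j$ is lower semicontinuous there. If not, there are $t_k\to t$ in $\Omega_j$ with $\lim\mu_j(t_k)<\mu_j(t)$. The sequence $\mu_0(t_k)$ is bounded, so a subsequence of $s(t_k)$ converges to some $u\in g^{-1}(t)$. Then $\phi_i(u)=\mu_i(t)$ for $i<j$ and $\phi_j(u)<\mu_j(t)$, which contradicts the choice of $s(t)$.

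The set of discontinuities of $\mu_j$ in $\Omega_j$ is therefore meagre. It is the projection of the locally closed definable set of pairs $(t,\epsilon)\in\Omega_j\times(0,\infty)$ such that $\mu_j$ has oscillation at least $\epsilon$ at $t$. By Theorem \ref{HM} it is nowhere dense. Removing its closure from $\Omega_j$ gives $\Omega_{j+1}$. We take $\Omega=\Omega_{m+1}$.
\end{proof}

\section{Abelian functions and derivatives.}\label{sec3}

Fix a very ample line bundle on $A$ and a basis $\theta_0,\dots,\theta_N$ of its sections, written as canonical theta functions on $\CC^n$. The real and imaginary parts of the functions $\theta_i\ol{\theta_j}/\sum_k|\theta_k|^2$ embed $A$ in a product of copies of $[-1,1]$. In this embedding $A$, its group law and its subvarieties are semialgebraic. We also fix a finite cover of $A$ by semialgebraic open sets $U_i$, so small that every connected component of $\pi^{-1}(U_i)$ has diameter at most $1$.

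Say that a continuous map $\phi\colon M\lto A$ is \emph{uniformly dense} in a subvariety $W$ if $\Zar(\phi(U))=W$ for every non-empty open $U\subset M$. We use three simple facts.
\begin{itemize}
\item Such a $W$ is irreducible. Indeed, if $W=W_1\cup W_2$ with $W_1\neq W$, then the non-empty open set $\phi^{-1}(A\setminus W_1)$ maps into $W_2$.
\item For any continuous $\phi$, every non-empty open set contains another one on which $\phi$ is uniformly dense in some $W$. It suffices to choose one with $\Zar(\phi(U))$ minimal.
\item A real analytic map on a connected manifold is uniformly dense in the Zariski closure of its image, by analytic continuation.
\end{itemize}

The next lemma is a form of Bloch's argument \cite{Bloch}, \cite{Ochiai}. We give the proof because we need it for maps with only finitely many derivatives.

\begin{lem}\label{bloch}
Let $M$ be a smooth manifold and $\xi_1,\dots,\xi_m$ smooth complex vector fields spanning its complexified tangent bundle. Let $f\colon M\lto\CC^n$ be of class $C^{n+1}$. Let $Df\colon M\lto\CC^e$ be the map whose coordinates are the functions $\xi_{j_1}\cdots\xi_{j_k}f_i$ with $1\leq k\leq n$.

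Assume that $\pi f$ is uniformly dense in a subvariety $W$ with finite stabiliser. Number the $\theta_i$ so that $\theta_0\circ f\not\equiv0$.
\begin{enumerate}
\item On some non-empty open subset of $M$ we have $\pi f=\Phi\circ Df$, where $\Phi$ is a semialgebraic map.
\item If $M$ is connected and $M$, $f$ and the $\xi_j$ are real analytic, then the functions $(\theta_i/\theta_0)\circ f$ are algebraic over the field $\CC(Df)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_0$ be the affine open set $\{\theta_0\neq0\}$, and let $g_1,\dots,g_r$ generate the ideal $\mathfrak a\subset\cO(A_0)$ of $W\cap A_0$. For $v\in\CC^n$, write $\partial_v=\sum v_i\partial_i$ for the corresponding invariant derivation. For $u\in(\pi f)^{-1}(A_0)$ and $0\leq k\leq n$, put
$$
K_k(u)=\{v\in\CC^n:\ \xi^\alpha\bigl((\partial_vg_l)\circ\pi f\bigr)(u)=0\ \text{ for all } l \text{ and all } |\alpha|\leq k\}.
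$$
Here $\xi^\alpha$ is a word of length $|\alpha|$ in the $\xi_j$. Choose a connected non-empty open set $U$ on which all these spaces have constant dimension. They form $C^1$ subbundles $K_0\supset\dots\supset K_n$ of $U\times\CC^n$.

We claim that $K_n=0$. Otherwise $K_k=K_{k+1}\neq0$ for some $k<n$. Let $v(u)$ be a local $C^1$ section of $K_k$, and apply $\xi_j$ to the identities
$$
\sum_i v_i\,\xi^\alpha\bigl((\partial_ig_l)\circ\pi f\bigr)=0\qquad(|\alpha|\leq k).
$$
Since $v$ is also a section of $K_{k+1}$, we find that $\xi_jv$ is a section of $K_k$. A subbundle of $U\times\CC^n$ which is stable under differentiation is constant. So there is a constant vector $v\neq0$ such that all $(\partial_vg_l)\circ\pi f$ vanish on $U$.

By uniform density, $\partial_v\mathfrak a\subset\mathfrak a$. For $w\in W\cap A_0$, Taylor's formula gives $w+\pi(zv)\in W$ for small $z\in\CC$, hence for all $z$ by analytic continuation. Thus $\pi(\CC v)\subset\Stab(W)$. This contradiction proves the claim.

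By the chain rule, for $g\in\cO(A_0)$ and $|\alpha|\leq n$,
$$
\xi^\alpha(g\circ\pi f)=G_{g,\alpha}(\pi f,Df),\qquad G_{g,\alpha}(p,y)=\sum_\beta(\partial^\beta g)(p)\,c_{\alpha\beta}(y),
$$
where the polynomials $c_{\alpha\beta}$ do not depend on $g$. Differentiating in $p$ gives $\partial_vG_{g,\alpha}=G_{\partial_vg,\alpha}$. As $K_n=0$, we can choose $G_1,\dots,G_n$ among the $G_{g_l,\alpha}$, and shrink $U$, so that on $U$
$$
G_j(\pi f,Df)=0\quad(1\leq j\leq n),\qquad\det(\partial_iG_j)(\pi f,Df)\neq0.
$$

By the implicit function theorem, near the point $(\pi f(u),Df(u))$ the algebraic set $\{G_1=\dots=G_n=0\}$ is the graph of a semialgebraic map $y\mapsto\Phi(y)$. This proves (1).

In case (2), regard $\pi f$ as a point of $A_0$ with values in the fraction field of the ring of complex valued real analytic functions on $M$. It lies on the scheme over $\CC(Df)$ defined by the $G_j(\,\cdot\,,Df)$. By the Jacobian criterion, this scheme is \'etale at that point. Hence the coordinates of the point are algebraic over $\CC(Df)$.
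\end{proof}

\section{Proof of theorems \ref{main} and \ref{t1}.}

We use Kawamata's structure theorem (\cite[Theorem 4]{Kawamata}, see also \cite{Abramovich}).

\begin{teo}[Kawamata]\label{kawamata}
For any subvariety $V$ of $A$, the set $\Sp(V)$ is Zariski closed, and each of its irreducible components has a positive dimensional stabiliser.
\end{teo}

Until the proof of Theorem \ref{t1}, the structure $\cS$ is tame and $V$ is a fixed subvariety of $A$.

\subsection{The definable part of the uniformisation.}

Call a real subspace $E'\subset\CC^n$ \emph{admissible} if the restriction of $\pi$ to some neighbourhood of $0$ in $E'$ is definable. Since $\pi$ is a homomorphism and the group law of $A$ is semialgebraic, a sum of two admissible subspaces is admissible. So there is a largest admissible subspace, which we denote by $E$.

\begin{lem}\label{coset}
Let $I$ be an open interval and $\gamma\colon I\lto\CC^n$ a continuous definable map with $\pi\gamma(I)\subset V\setminus\Sp(V)$. Then $\gamma(I)$ lies in a coset of $E$.
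\end{lem}

\begin{proof}
Let $I'$ be the open definable set of points near which $\gamma$ is constant modulo $E$. We first show that $I'$ is dense.

Let $J\subset I$ be an open interval. After shrinking $J$, we may assume that $\gamma|_J$ is $C^{n+1}$ (Theorem \ref{smooth}) and that $\pi\gamma|_J$ is uniformly dense in some $W\subset V$. As $W\not\subset\Sp(V)$, its stabiliser is finite. The derivatives of $\gamma$ are definable. By Lemma \ref{bloch}(1), we can therefore shrink $J$ again so that $\pi\gamma|_J$ is definable.

Let $E'$ be the real span of $\gamma'(J)$, with basis $\gamma'(t_1),\dots,\gamma'(t_k)$. The definable map
$$
(s_1,\dots,s_k)\longmapsto\sum_i\bigl(\gamma(t_i+s_i)-\gamma(t_i)\bigr)
$$
is a local diffeomorphism from $(\RR^k,0)$ to $(E',0)$. Its composite with $\pi$ is $\sum_i(\pi\gamma(t_i+s_i)-\pi\gamma(t_i))$, which is definable. Hence $E'$ is admissible. So $E'\subset E$ and $J\subset I'$, which proves density.

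Now let $\mu$ be a real linear form vanishing on $E$. The set $\mu\gamma(I')$ is countable, hence nowhere dense by Theorem \ref{HM}. It is also dense in the interval $\mu\gamma(I)$. This interval is therefore a point.
\end{proof}

\subsection{A definable family of translations.}

\begin{prop}\label{core}
Let $P\subset\RR^m$ be open and definable, and let $\sigma\colon P\lto\CC^n$ be continuous and definable. Let $P^*$ be the interior of $(\pi\sigma)^{-1}(V\setminus\Sp(V))$. Then $\sigma(P^*)$ is thin.
\end{prop}

\begin{proof}
We do not know that $P^*$ is definable, so we begin by replacing it with a definable set.

\emph{Step 1: the family.}
Let $P'$ be the open definable set of points near which $\sigma$ is constant modulo $E$. Lemma \ref{coset}, applied to the segments in a ball contained in $P^*$, shows that $P^*\subset P'$. For $u\in P'$ put
$$
S(u)=\{p\in A:\ p+\pi(\sigma(u')-\sigma(u))\in V\text{ for all $u'$ close enough to $u$}\}.
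$$
This only involves $\pi$ near $0$ in $E$, so the family $S(u)$ is definable.

By noetherianity, $\Zar(\pi\sigma(U))$ is the same subvariety $W(u)$ for all sufficiently small neighbourhoods $U$ of $u$. We have
\begin{equation}\label{ST}
S(u)=\pi\sigma(u)+T(u),\qquad\text{where}\quad T(u)=\{c\in A: c+W(u)\subset V\}.
\end{equation}
The set $T(u)$ is Zariski closed.

Let $Q$ be the set of $u\in P'$ such that $T$ is constant near $u$ and $\Stab(T(u))$ is finite. This set is open. It is also definable. Indeed, by \eqref{ST}, the first condition says that
$$
S(u')=S(u)+\pi(\sigma(u')-\sigma(u))
$$
for all $u'$ near $u$, and the second says that $0$ is isolated in $\Stab(S(u))$.

\emph{Step 2: $P^*$ lies in the closure of $Q$.}
Any non-empty open subset of $P^*$ contains a non-empty open set $U$ on which $\pi\sigma$ is uniformly dense in some $W$. On $U$, the set $T(u)$ is equal to a fixed set $T$, which contains $0$. If $\Stab(T)$ contained a non-zero abelian subvariety $B$, we would have $B\subset T$. This would give $W+B\subset V$ and $W\subset\Sp(V)$, contrary to $U\subset P^*$. So $U\subset Q$.

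It now suffices to prove that $\sigma(Q)$ is thin. Fix a real linear form $\ell$ of norm at most $1$.

\emph{Step 3: recovering $\pi$ along a curve.}
Apply Lemma \ref{selection} to $\ell\sigma\colon Q\lto\RR$ to obtain $s\colon\Omega\lto Q$. We may assume that $0\notin\Omega$. Put
$$
N_0=\ol{\ell\sigma(Q)}\setminus\Omega,\qquad\gamma=\sigma\circ s.
$$
The set $N_0$ is closed, nowhere dense and definable, and it contains the boundary of $\Omega$. We have $\ell\gamma(t)=t$.

For $t$ in a component $J$ of $\Omega$, let $t_*$ be the midpoint of $J$ if $J$ is bounded, and otherwise the point of $J$ at distance $1$ from its endpoint. The map $t\mapsto t_*$ is definable. Hence so is
$$
\Gamma=\{(t,a)\in\Omega\times A:\ S(s(t))=S(s(t_*))+a\}.
$$
Since $T$ is locally constant on $Q$, the set $T(s(t))$ is constant on $J$. Let $G_J$ be its stabiliser, a finite group. By \eqref{ST}, the part of $\Gamma$ over $J$ is the disjoint union of the graphs of the finitely many continuous maps
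$$
a_g(t)=\pi(\gamma(t)-\gamma(t_*))+g\qquad(g\in G_J).
$$
Each of these graphs is open in $\Gamma$.

\emph{Step 4: cutting the curve.}
Recall the cover $(U_i)$ of section \ref{sec3}. Let $N_1\subset\Omega$ be the projection of the union of the boundaries, relative to $\Gamma$, of the sets $\Gamma\cap(\Omega\times U_i)$. This set is definable. Its intersection with $J$ is the union of the boundaries in $J$ of the finitely many open sets $a_g^{-1}(U_i)$, so it is closed and nowhere dense in $J$. It follows that $N_0\cup N_1$ is a closed nowhere dense definable subset of $\RR$.

Let $J'$ be a component of $J\setminus N_1$. It meets some $a_0^{-1}(U_i)$ and avoids the boundary of that set, so $a_0(J')\subset U_i$. Thus $\gamma(J')-\gamma(t_*)$ is a connected subset of $\pi^{-1}(U_i)$, and has diameter at most $1$. Since $\ell\gamma(t)=t$, the interval $J'$ has length at most $1$. Its endpoints lie in $N_0\cup N_1$. Therefore every point of $\ell\sigma(Q)$ is within distance $1$ of $N_0\cup N_1$.
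\end{proof}

\subsection{Final argument.}

For an abelian subvariety $B$, let
$$
Z_B=\{p\in A:p+B\subset V\}.
$$
This is a $B$-invariant subvariety of $V$.

\begin{lem}\label{finite}
There is a finite set $\cB(V)$ of abelian subvarieties with the following property. For every irreducible subvariety $W\subset V$, there is $B\in\cB(V)$ such that $W\subset Z_B$ and the image of $W$ in $A/B$ is not contained in $\Sp(Z_B/B)$.
\end{lem}

\begin{proof}
We use induction on $\dim A$. Let $C_1,\dots,C_k$ be the neutral components of the stabilisers of the irreducible components of $\Sp(V)$. They are non-zero by Theorem \ref{kawamata}. Let $\cB(V)$ consist of $0$ and the preimages in $A$ of the members of the sets $\cB(Z_{C_j}/C_j)$.

If $W\not\subset\Sp(V)$, take $B=0$. Otherwise $W\subset Z_{C_j}$ for some $j$, and we apply the induction hypothesis to the image of $W$ in $Z_{C_j}/C_j$. This gives the result because, for $B\supset C_j$, the conditions $p+B\subset Z_{C_j}$ and $p+B\subset V$ are equivalent.
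\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is non-empty. Lemma \ref{param} gives $\sigma\colon P\lto\ol X$ with dense image, and $\pi\sigma(P)\subset V$. For $B\in\cB(V)$, let $P_B$ be the interior of the set of $u\in P$ such that the image of $\pi\sigma(u)$ in $A/B$ lies in $(Z_B/B)\setminus\Sp(Z_B/B)$. Proposition \ref{core}, applied to $A/B$ and $q_B\sigma$, shows that $q_B\sigma(P_B)$ is thin.

The union of the $P_B$ is dense in $P$. Indeed, any non-empty open subset of $P$ contains a non-empty open set $U$ on which $\pi\sigma$ is uniformly dense in an irreducible $W\subset V$. Choose $B$ for $W$ by Lemma \ref{finite}. The points of $U$ whose image avoids the closed set $\Sp(Z_B/B)$ form a non-empty open subset of $P_B$.

As $\cB(V)$ is finite, the sets $X_B=X\cap\ol{\sigma(P_B)}$ cover $X$. We have $\pi(X_B)\subset Z_B$, that is, $\pi(X_B)+B\subset V$. The set $q_B(X_B)$ is thin, hence sparse, and it is bounded if $\cS$ is o-minimal. Finally, a point $x$ with $\pi(x)\notin\Sp(V)$ can only belong to the piece with $B=0$.
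\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (1) and let $X$ be as in (2). Put $B=B_X$ and $V'=\Zar(\pi(X))/B$. The map $X\lto A/B$ is uniformly dense in $V'$, which is irreducible with finite stabiliser. By Theorem \ref{kawamata}, $\Sp(V')$ is a proper subvariety of $V'$. So the set $X^\circ$ of points of $X$ which map outside $\Sp(V')$ is dense in $X$.

By Theorem \ref{main}, applied to $q_B(X)$ and $V'$, the set $q_B(X^\circ)$ is sparse. So is its closure, and hence so is $q_B(X)$. An unbounded connected set is not sparse, because it meets every sphere centred at one of its points. This proves (2).

If (2) holds and $X$ is unbounded, then $B_X\neq0$. This gives (3).

Suppose finally that $\cS$ defines $\ZZ$. Then it defines every closed subset of $\CC^n$ (see \cite[(37.6)]{Kechris}). The intersection of $n-1$ general very ample divisors is a smooth irreducible curve $C\subset A$, of genus at least two by adjunction. A component $X$ of $\pi^{-1}(C)$ is a closed connected complex curve in $\CC^n$, so it is definable and unbounded. We have $\pi(X)=C$ and $\Sp(C)=\emptyset$. Thus (3) fails.
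\end{proof}

\section{Proof of theorems \ref{curves} and \ref{complex}.}

\subsection{Real curves.}

\begin{proof}[Proof of Theorem \ref{curves}]
Replacing $A$ and $f$ by $A/B$ and $q_Bf$, we may assume that $\Zar(\pi f(I))$ has finite stabiliser. Let $\cR$ be the $\RR$-algebra generated by the real and imaginary parts of the coordinates of $f',\dots,f^{(n)}$. It is an integral domain. Let $K$ be its fraction field.

Let $\psi_l\colon I\lto[-1,1]$ be the coordinates of $\pi f$ in the embedding of section \ref{sec3}. They are rational functions of the $(\theta_i/\theta_0)\circ f$ and their conjugates. By Lemma \ref{bloch}(2), they are algebraic over $K$. For each non-constant $\psi_l$, choose $H_l\in\cR[Y]$, irreducible over $K$, with $H_l(\psi_l)=0$.

For $c\in\RR$, the function $H_l(c)\in\cR$ vanishes wherever $\psi_l=c$. It is not identically zero, since otherwise $H_l$ would be proportional to $Y-c$ and $\psi_l$ would be constant.

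Choose $\delta>0$ such that the intersection of $A$ with any cube of side $\delta$ lies in some $U_i$. Let $h$ be the product of the $H_l(c)$, for $c\in\delta\ZZ\cap[-1,1]$, and of those derivatives of the $2n$ real coordinates of $f$ which are not identically zero.

Consider an interval on which $h$ has no zero. There $\pi f$ stays in a cube of side $\delta$, so the image of $f$ has diameter at most $1$. Each real coordinate of $f$ is monotone there, so $f$ has length at most $2n$ on this interval. The theorem follows by cutting $J$ at the zeros of $h$.
\end{proof}

\begin{rem}\label{sharp1}
Let $C\subset A$ be a smooth curve of genus at least two. Take a closed hyperbolic geodesic of $C$ with non-zero class $\lambda\in\Lambda$. It lifts to a real analytic map $f\colon\RR\lto\CC^n$ with $f(t+1)=f(t)+\lambda$. The length of $f|_{[0,T]}$ is comparable to $T$. Every non-zero $h\in\cR$ is periodic, so it has $O(T)$ zeros in $[0,T]$. Yet $\Zar(\pi f(\RR))=C$ has finite stabiliser.
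\end{rem}

\subsection{Complex analytic sets.}

Let $\cE$ be the ring of entire functions $F$ on $\CC^n$ with $|F(z)|\leq\exp(o(|z|^2))$ as $|z|\to\infty$. By Cauchy's estimates it is stable under partial derivatives. We use the following form of the main theorem of \cite{Skoda}.

\begin{teo}[Skoda]
Let $X\subset\CC^n$ be a closed analytic set of pure dimension $d<n$. Put $\nu(r)=r^{-2d}\vol_{2d}(X\cap B(0,r))$ and let $\alpha>0$. Then $X$ is the common zero set of $n+1$ entire functions $F$ satisfying, for some constant $c$ and all large $r$,
$$
\max_{|z|\leq r}\log|F(z)|\leq c\,(1+r)^\alpha\int_1^{1+r}\frac{\nu(2t)}{t^{\alpha+1}}\,dt .
$$
\end{teo}

Let $X$ be as in Theorem \ref{complex}. We may assume that $d<n$. As $\nu(r)=o(r^2)$, the case $\alpha=1$ shows that $X$ is the common zero set of the ideal $\mathfrak p\subset\cE$ of functions vanishing on $X$.

\begin{lem}\label{fields}
There are holomorphic vector fields $\xi_1,\dots,\xi_d$ on $\CC^n$, with coefficients in $\cE$, which form a frame of the tangent bundle of a non-empty connected open subset $M$ of the smooth locus of $X$.
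\end{lem}

\begin{proof}
Let $k$ be the maximum, over $x\in X$, of the rank of $\{dF(x):F\in\mathfrak p\}$. After permuting the coordinates, we find $F_1,\dots,F_k\in\mathfrak p$ such that $\Delta=\det(\partial_jF_i)_{i,j\leq k}$ is non-zero at some $x_0\in X$. By Cramer's rule there are vector fields
$$
\xi_j=\Delta\,\partial_{k+j}+\sum_{i\leq k}e_{ij}\partial_i\qquad(1\leq j\leq n-k),\qquad e_{ij}\in\cE,
$$
which annihilate $F_1,\dots,F_k$. Near $x_0$ they form a frame for the manifold $Y=\{F_1=\dots=F_k=0\}$, which contains $X$.

Let $F\in\mathfrak p$. At the points of $X$ where $\Delta\neq0$, the form $dF$ is a combination of the $dF_i$, so $\xi_jF$ vanishes. These points are dense in $X$, since $X$ is irreducible. Hence $\xi_j\mathfrak p\subset\mathfrak p$. It follows that every $F\in\mathfrak p$ vanishes to infinite order along $Y$ at $x_0$, and so vanishes on $Y$ near $x_0$. Thus $X=Y$ near $x_0$, and $n-k=d$.
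\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Put $B=B_X$ and $q=q_B$. Suppose that, for some $\delta>0$, we have $|q(x)|\geq\delta|x|$ for all large $x\in X$. In particular $B\neq A$.

Let $\theta_0,\dots,\theta_N$ now be the theta functions of section \ref{sec3} for $A/B$, with $\theta_0\circ q\not\equiv0$ on $X$. If $H$ is the positive definite Hermitian form of the line bundle, then $e^{-\pi H(w,w)/2}\max_i|\theta_i(w)|$ is continuous, positive and periodic. So there are $c,\eta>0$ with
\begin{equation}\label{theta}
\max_i|\theta_i(w)|\geq c\,e^{\eta|w|^2}.
\end{equation}

Apply Lemma \ref{bloch}(2) to $q|_M$, using the vector fields of Lemma \ref{fields} and their conjugates. Its hypothesis holds because $X$ is irreducible and $\Zar(\pi(X))/B$ has finite stabiliser. All coordinates of $Dq$ are restrictions of elements of $\cE$. Hence each $y_i=(\theta_i/\theta_0)\circ q$ satisfies on $M$ an equation
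$$
\sum_k a_{ik}\,y_i^k=0,\qquad a_{ik}\in\cE,
$$
whose leading coefficient $a_i$ is not in $\mathfrak p$. By irreducibility, this equation holds on $X$ wherever $\theta_0\circ q\neq0$. At such points the usual bound for roots gives $|a_iy_i|\leq\sum_k|a_{ik}|$.

Put $a=\prod_ia_i$ and $g=a/(\theta_0\circ q)$. Then $g$ is a non-zero meromorphic function on $X$, and
$$
|g|\,\max_i|\theta_i\circ q|=\max_i|ay_i|.
$$
By \eqref{theta}, $g$ is locally bounded on $X$, and
$$
|g(x)|\leq\exp\bigl(o(|x|^2)-\eta\delta^2|x|^2\bigr)\qquad(|x|\to\infty).
$$
So $g$ extends to a holomorphic function on the normalisation of $X$ which tends to zero at infinity. The normalisation is connected and non-compact. The maximum principle gives $g=0$, a contradiction.
\end{proof}

\begin{rem}\label{sharp2}
Let $A$ be simple of dimension $n>d$. Choose an affine subspace $L\subset\CC^n$ of dimension $d+1$ on which the theta function $\theta_0$ of $A$ has a zero without vanishing identically. Let $X$ be an irreducible component of $L\cap\{\theta_0=0\}$. Since $\log|\theta_0(z)|\leq c(1+|z|^2)$, Jensen's formula gives $\vol_{2d}(X\cap B(0,R))=O(R^{2d+2})$. But $\Zar(\pi(X))\neq A$, so $B_X=0$.
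\end{rem}

\begin{rem}\label{sharp3}
Let $b$ be a large integer. On the unit disc, define $g=(g_1,g_2)$ by summing $b^kz^{b^k}$ over odd and even $k\geq1$ respectively. Write $|z|=e^{-s}$. The $k$-th term has modulus $s^{-1}\psi(sb^k)$, where $\psi(x)=xe^{-x}$.

For small $s$, choose $k$ with $b^{-1}\log b\leq sb^k<\log b$. Then $\psi(sb^k)\geq(2b)^{-1}\log b$, while the values of $\psi$ at the other indices of the same parity have sum $O(b^{-2}\log b)$. Hence $|g(z)|\geq c/s$ for some $c>0$, and $g$ is proper. Also $|g'(z)|=O(s^{-2})$.

Let $C$ be a smooth curve of genus at least two in an abelian variety $A_1$. Let $\phi$ be a non-constant holomorphic map from a neighbourhood of the closed disc to the preimage of $C$ in $\mathrm{Lie}(A_1)$. The image $X$ of $(\phi,g)$ is a closed irreducible curve in $\mathrm{Lie}(A_1)\times\CC^2$, and the estimates above show that its area in $B(0,R)$ is $O(R^3)$. For any abelian surface $A_2$, the Zariski closure of the image of $X$ in $A_1\times A_2$ projects onto $C$. It is therefore not weakly special.
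\end{rem}

\end{document}
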